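# Angle-monotone and increasing-chord graphs: near-linear size, forced crossings, and NP-complete recognition

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove three results about geometric graphs in the plane.

1. Every set of n points has an angle-monotone graph of width 90° with at most 6n ln n edges and no Steiner points. Paths of two edges suffice, and for such paths the order n log n is optimal. The previous bound was O(n² log log n / log n).
2. There is a set of eight points that has no plane self-approaching graph, and hence no plane increasing-chord graph.
3. Recognizing increasing-chord drawings in the plane is NP-complete. So is recognizing self-approaching drawings, and so is deciding whether a path of either kind joins two given vertices.

## 1. Introduction

A *geometric graph on* a finite set P ⊂ ℝ² has vertex set P and straight-line edges. It is *plane* if no two edges cross. A polygonal path is

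- *self-approaching* if |bc| ≤ |ac| for all points a, b, c (not necessarily vertices) in this order on the path;
- *increasing-chord* if it is self-approaching in both directions;
- *angle-monotone of width γ* if all its edge vectors lie in one closed wedge of angle γ. When no width is stated, γ = 90°.

A graph has one of these properties if every ordered pair of vertices is joined by a path with that property. We have

angle-monotone ⟹ increasing-chord ⟹ self-approaching.

Graphs in the three classes have spanning ratio at most √2, 2π/3 [12] and 5.334 [9], respectively. Three basic questions about them have been open.

**How many edges are needed?** With O(n) Steiner points, O(n) edges suffice [1, 7]. Without Steiner points, Dehkordi, Frati and Gudmundsson [7] obtained O(n log n) edges for points in convex position. They asked whether o(n²) edges suffice in general. Lubiw and Mondal [10] proved the best general bound known to us, O(n² log log n / log n). For the relaxed width 90° + α, which no longer implies self-approaching, they obtained O(n/α) edges, or O(n^{3/2}/α) edges with two-edge paths.

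**Theorem 1.** *Every set of n points in the plane has a geometric graph with at most 6n ln n edges in which every two points are joined by an angle-monotone path of at most two edges. For paths of at most two edges, Ω(n log n) edges are sometimes necessary, even if the paths need only be self-approaching.*

**Can the graph be plane?** Alamdari, Chan, Grant, Lubiw and Pathak [1] showed that the Delaunay triangulation need not be self-approaching. Plane increasing-chord graphs exist if O(n) Steiner points are allowed [7]; see [11] for convex position. Bonichon, Bose, Carmi, Kostitsyna, Lubiw and Verdonschot [5] showed that plane graphs can always achieve width 120° but not always width 90°; see also [4]. They record as open the question whether every point set has a plane increasing-chord graph. The answer is no, even for the weakest of the three properties.

**Theorem 2.** *There is a set of eight points on which no plane geometric graph is self-approaching. For every n, there is a set of n points on which every self-approaching graph has at least ⌊n/8⌋ crossings.*

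**Can these graphs be recognized efficiently?** Angle-monotone graphs can be recognized in polynomial time [5]. Alamdari et al. [1] proved that finding a self-approaching path is NP-hard in ℝ³. They asked for the complexity of recognizing self-approaching and increasing-chord drawings in the plane, and the question is repeated in [3, 5]. Bahoo, Durocher, Mehrpour and Mondal [3] proved hardness for rooted increasing-chord spanning trees. They also proposed a reduction for the path problem, but could not bound its coordinates by polynomially many bits, and left that problem open.

**Theorem 3.** *For a geometric graph in the plane with rational coordinates, each of the following questions is NP-complete.*

- *Is the graph increasing-chord?*
- *Is the graph self-approaching?*
- *Given vertices s and t, is there an increasing-chord path from s to t?*
- *Given vertices s and t, is there a self-approaching path from s to t?*

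*Moreover, it is NP-hard to distinguish increasing-chord graphs from graphs that are not even self-approaching. All of this holds when no three vertices are collinear.*

The three proofs are independent of one another.

## 2. The half-plane criterion

A point v is *ahead of* the directed edge a→b if

(v − b)·(b − a) ≥ 0.

Write D(a,b) for the closed disk with diameter ab. Thus w ∈ D(a,b) if and only if (w − a)·(b − w) ≥ 0. The following criterion is standard [1, 9].

**Lemma 4.** *A path v₀, …, v_k is self-approaching if and only if v_j is ahead of v_{i−1}→v_i whenever 1 ≤ i < j ≤ k.*

*Proof.* Let p move along an edge a→b, and let v be a point of the path at or after b. The derivative of |v − p|² is a negative multiple of (v − p)·(b − a). This inner product is smallest at p = b. So |v − p| is nonincreasing along the whole edge exactly when v is ahead of a→b. That condition defines a half-plane, so it suffices to check it at vertices. Points v on the edge itself impose no condition. ∎

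We use two consequences.

- A self-approaching path never repeats a vertex, because a is not ahead of a→b.
- The second vertex of a self-approaching path from s to t lies in D(s,t). Hence, if D(s,t) contains no other point of P, then st is an edge of every self-approaching graph on P.

## 3. Near-linear angle-monotone graphs

The construction uses a random ordering. Its analysis is the symmetry argument familiar from randomized incremental Delaunay triangulation [6, 8]. No general-position assumption is needed.

For a finite set Q, let Del(Q) consist of the pairs {x,y} such that some closed disk meets Q in exactly {x,y}. We recall why this graph is plane.

By convexity, no edge passes through a third point of Q. Let xy and x′y′ be edges with four distinct endpoints, witnessed by disks with centers c, c′ and radii ρ, ρ′. The function

p ↦ (|p − c|² − ρ²) − (|p − c′|² − ρ′²)

is affine. It is negative at x and y, and positive at x′ and y′. So the two segments are disjoint. In particular, |Del(Q)| ≤ 3|Q|.

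### Proof of Theorem 1

**Construction.** Order P uniformly at random as p₁, …, p_n. For i < j, join p_i to p_j if some closed disk contains both of them and none of p₁, …, p_{i−1}. Call the resulting graph H.

**Paths.** Let u, v ∈ P be distinct, and let w be the earliest point of P in D(u,v). This disk contains no point earlier than w. Therefore w is adjacent in H to every other point of P in the disk.

If w is u or v, then uv is an edge. Otherwise u, w, v is a path with (w − u)·(v − w) ≥ 0. Its two edge vectors make an angle of at most 90°, so it is angle-monotone. This holds for every ordering.

**Size.** Fix i < j and condition on the set Q = {p₁, …, p_i, p_j}, which has i + 1 elements. The pair {p_i, p_j} is an edge of H exactly when it belongs to Del(Q). Given Q, this pair is uniformly distributed over the i(i+1)/2 pairs in Q. Hence

Pr[p_i p_j ∈ H] ≤ 3(i+1) / (i(i+1)/2) = 6/i.

Summing over all i < j gives

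E|H| ≤ Σ_{i=1}^{n} 6(n − i)/i = 6n(1/2 + 1/3 + ⋯ + 1/n) ≤ 6n ln n.

Some ordering attains this bound.

**Lower bound.** This is the classical argument for two-hop shortcuts on a line (see [2]). Let T(n) be the least number of edges needed for n collinear points. The middle vertex of a self-approaching two-edge path lies between its ends. So the left and right halves of the set must each induce a valid graph.

Suppose that some left point and some right point both had no edge to the opposite half. Then no path of at most two edges would join them. Hence at least ⌊n/2⌋ edges join the halves, and

T(n) ≥ T(⌊n/2⌋) + T(⌈n/2⌉) + ⌊n/2⌋.

Thus T(n) = Ω(n log n). ∎

### Remarks

*Computation.* Each edge test is a linear feasibility problem, by the usual lifting of disks to half-spaces. By Markov's inequality, a random ordering gives at most 12n ln n edges with probability at least 1/2.

*Local routing.* Let each vertex store its neighbors in the chosen order. A message at u with destination v goes to v if uv is an edge. Otherwise it goes to the earliest neighbor of u in D(u,v). This memoryless rule finds an angle-monotone path, so its routing ratio is at most √2.

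*The width 90° cannot be reduced.* Take {0,1} × Y, where Y ⊂ [0,δ] has n/2 elements. A left-to-right path with at least two edges contains a rightward edge and also a vertical or leftward edge. Its width is at least 90° − arctan δ. So for every width below 90°, some point sets require n²/4 edges.

## 4. Eight points with no plane self-approaching graph

Let P consist of the points

a = (0, 0), b = (5, 0), c = (35, 9), d = (−20, 100),

e = (1, 108), f = (60, 115), g = (−100, 1100), h = (0, 1107).

Suppose that G is a plane self-approaching graph on P. We show that the pair (b,e) requires the edge bd, and that the pair (a,h) then has no self-approaching path.

**Step 1: cd and fg are edges.** All the following values are positive.

| x | (c − x)·(d − x) | (f − x)·(g − x) |
|---|---:|---:|
| a | 200 | 120500 |
| b | 150 | 120725 |
| c | – | 112271 |
| d | – | 8600 |
| e | 78 | 985 |
| f | 3590 | – |
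| g | 1101800 | – |
| h | 1104986 | 944 |

So D(c,d) and D(f,g) contain no other points of P, and both edges are forced.

**Step 2: excluded edges.** The line cd has equation 91x + 55y = 3680. It separates a, b from e, f, g, h.

For a vector (X,Y) with Y > 0, consider the ratio X/Y. Seen from a or from b, the point d has ratio at most −1/5, the point c has ratio greater than 3, and each of e, f, g, h has ratio in (−1/5, 3). Thus every segment from {a,b} to {e,f,g,h} crosses cd. Consequently, all neighbors of a and of b lie in {a,b,c,d}.

The line fg has equation 197x + 32y = 15500. It separates d, e from h. Seen from d or from e, the point g has ratio less than −1/20, the point f has ratio greater than 1, and h has ratio in (−1/20, 1). So dh and eh cross fg, and neither is an edge.

**Step 3: bd is an edge.** We have

(e − a)·(a − b) = −5 and (e − c)·(c − b) = −129.

So e is ahead of neither b→a nor b→c. A self-approaching path from b to e must therefore start with b→d.

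The segments ac and bd cross. Indeed, the line bd, with equation 4x + y = 20, separates a from c. The line ac, with equation 35y = 9x, separates b from d. Hence ac is not an edge.

**Step 4: there is no self-approaching path from a to h.** Since (h − b)·(b − a) = −25, such a path cannot start with a→b. It must start with a→d.

The values of (x − d)·(d − a) for x = b, c, f are −10500, −10200 and −100. So all vertices after d belong to {e,g,h}.

By Step 2, the last edge is g→h. The edge before it is d→g or e→g. But

(h − g)·(g − d) = −1000 and (h − g)·(g − e) = −3156.

Thus h is ahead of neither edge, which contradicts Lemma 4. This proves the first statement of Theorem 2. All the inequalities are strict, so the example survives small perturbations.

For the second statement, place ⌊n/8⌋ copies of P, and any remaining points, far apart. A self-approaching path from s to t stays within distance |st| of t. So each copy induces a self-approaching graph, which must contain a crossing. ∎

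## 5. Recognition is NP-complete

Self-approaching paths are simple and can be verified using Lemma 4. So all four problems in Theorem 3 are in NP. We reduce from 3-SAT.

We follow the plan proposed by Bahoo et al. [3]. There is one gadget per clause, and a path through a gadget chooses a truth assignment. Very short edges, called *needles*, pass the assignment to the next gadget through their half-planes.

There are two new ingredients. The first is a periodic layout in which all gadgets have the same scale, so that the coordinates have polynomial size. The second is a reduction from one pair of vertices to all pairs.

Let the formula have N variables and clauses C₁, …, C_R. By repeating a clause, assume that R is odd. Put M = 2N, and number the two literals of variable i as 2i − 1 and 2i. Set

L = KM³ and η = L⁻²,

where K is a sufficiently large absolute integer constant. All constants in O(·) are absolute and independent of K.

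### 5.1 Sites

Define

u_r = (2, (−1)^r) and n_r = (1, −2(−1)^r).

These vectors depend only on the parity of r. They are orthogonal and have squared length 5. Also

u_r = (3u_{r+1} + 4n_{r+1})/5, and so u_r·n_{r+1} = 4. (1)

Let o₀ = (0,0) and o_r = o_{r−1} + Lu_r. These points form a zigzag with heights 0 and −L. Put

q_r(x) = o_r + x u_r + (2x²/(5L)) n_r.

For 1 ≤ r ≤ R, *row r* consists of the M *sites* q_r((−1)^r k), for 1 ≤ k ≤ M. The site with index k represents literal k. Thus q_r(x) and q_{r+1}(−x) represent the same literal. We call such a pair of sites a *conflict*.

There are two more sites:

s′ = o₁ − 2Lu₁ = (−2L, L),

t = o_R + L(u₁ + 3u₀) − (0,1) = ((2R+8)L, L − 1).

Order the sites with s′ first, then rows 1, …, R, and t last. Within a row, order them by increasing parameter x.

### 5.2 Needle directions

Every site q ≠ t receives a direction m(q). Set m(s′) = (0,−1).

For q = q_r(x), consider the line through q and the point

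q* = q_{r+1}(−x) + n_{r+1}/(5L).

The formula for q* also makes sense when r = R. Use coordinates with origin o_{r+1} and basis (u_{r+1}, n_{r+1}). By (1), in these coordinates

q = (−L + O(M), 4x/5 + O(M²/L)) and q* = (−x, (2x² + 1)/(5L)).

So the line has slope

λ = −4x/(5L) + O(M²/L²). (2)

Define m(q) = n_{r+1} − λu_{r+1}. This vector is perpendicular to the line, and m(q) = n_{r+1} + O(M/L).

**Lemma 5.** *Let q ≠ t and q′ ≠ q be sites. Then |m(q)·(q′ − q)| ≥ 1/(2L). The inner product is positive if and only if q′ is later than q and the two sites do not form a conflict.*

*Proof.* If q = s′, the inner product is L minus the height of q′, which is at least 1. Now let q = q_r(x) and m = m(q).

*Case 1: q′ = q_r(y) is in the same row.* Then q′ − q = (y − x)(u_r + O(M/L)). By (1),

m·(q′ − q) = (y − x)(4 + O(M/L)).

*Case 2: q′ = q_{r+1}(y) is in the next row.* Since m·(q* − q) = 0, equation (2) gives

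m·(q′ − q) = m·(q′ − q*)

= (2y² − 2x² − 1)/L − 5λ(x + y)

= (2(x + y)² − 1)/L + O(M³/L²).

The main term is −1/L if y = −x, and at least 1/L otherwise. For large K, the error is less than 1/(2L).

*Case 3: any other q′.* We claim that

q′ − q = ±L(αu_r + βu_{r+1}) + O(M),

where α and β are integers with α ≥ 1 and 0 ≤ β ≤ 3α, and the sign is + exactly when q′ is later. Indeed, the combination αu_r + βu_{r+1} is

- u_{r+1} + ⋯ + u_{r′}, if q′ is in a row r′ ≥ r + 2;
- u_{r′+1} + ⋯ + u_r, if q′ is in a row r′ < r;
- 2u₁ + (u₂ + ⋯ + u_r), if q′ = s′;
- (u_{r+1} + ⋯ + u_R) + u₁ + 3u₀, if q′ = t.

Each of these has the claimed form. Therefore m·(q′ − q) = ±4αL + O(αM), which has the required sign and size. ∎

### 5.3 The graph G

We direct the edges of G for the purpose of the analysis. The output of the reduction is undirected.

At each row site q, place two needles, one for each *flag* φ ∈ {0,1}. The needle with flag φ is the edge

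from q + 2φη·m(q) to q + (2φ + 1)η·m(q).

At s′, place a single *start needle* from s = s′ + (0,η) to s′. The site t is a single vertex. Every vertex lies within O(η) of its site.

A literal, and its site, is *marked in row r* if

- r is even and the literal belongs to C_r, or
- r is odd and its negation belongs to C_r.

Let μ(q) be 1 if the site q is marked, and 0 otherwise.

Each row consists of N consecutive *blocks* of two sites, one block per variable. An *entry needle* is a needle at a site q of the first block with flag μ(q). An *exit needle* is a needle in the last block with flag 1.

The remaining edges are *connectors*. Each runs from the head of a needle to the tail of a needle at a later site, or to t. We connect

- a needle with flag φ to the needle with flag max(φ, μ(q′)) at each site q′ of the next block in its row;
- the start needle to every entry needle of row 1;
- every exit needle of row r < R to every entry needle of row r + 1;
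- every exit needle of row R to t.

The flag records whether a marked literal has been visited in the current row. So directed s–t paths correspond exactly to sequences (S₁, …, S_R), where each S_r contains one literal of every variable and at least one literal marked in row r.

Such a path contains no conflict exactly when each S_{r+1} consists of the negations of the literals in S_r. In that case, the even rows list the true literals of one assignment and the odd rows list its false literals. Row r then contains a marked literal exactly when this assignment satisfies C_r. Hence:

> (★) G has a conflict-free directed s–t path if and only if the formula is satisfiable.

**Lemma 6.** *Every conflict-free directed s–t path is increasing-chord. Every self-approaching path from s to t in the undirected graph G is a conflict-free directed path.*

*Proof.* We use two facts.

**(A)** Let a→b be a needle at a site q, and let v be a vertex at another site q′. Then (v − a)·(b − a) and (v − b)·(b − a) both have the sign given by Lemma 5. This holds because b − a = η·m(q), and replacing sites by vertices changes m(q)·(q′ − q) by O(η), which is less than 1/(2L).

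**(B)** Let v and w be vertices, with the site of w strictly later than that of v. Then w − v makes an angle of less than 30° with the positive horizontal direction. Indeed, up to relative error O(M/L), this vector is a nonzero nonnegative combination of u₀ and u₁, whose angles are ±arctan(1/2) ≈ ±26.6°. In particular, any two such vectors have positive inner product.

Take a conflict-free directed path and an edge a→b on it. By Lemma 4, it suffices to show that

- (v − b)·(b − a) > 0 for every vertex v after b, and
- (a − v)·(b − a) > 0 for every vertex v before a.

If a→b is a needle, these inequalities follow from (A). If it is a connector, they follow from (B), unless b→v or v→a is a needle. In those two cases they follow from (A) applied to that needle. So the path is increasing-chord.

For the second statement, (A) and (B) give (t − a)·(b − a) > 0 for every directed edge a→b. Hence t is not ahead of b→a. A self-approaching path to t therefore uses every edge in its forward direction.

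If such a path contained a conflict, then by (A) the vertices at the later site would not be ahead of the needle at the earlier site. This contradicts Lemma 4. ∎

Every coordinate is a fixed rational expression in integers of polynomial magnitude, so G can be constructed in polynomial time. By (★) and Lemma 6, both path problems are NP-hard.

### 5.4 From one pair to all pairs

We now give every pair other than {s,t} an increasing-chord path, without creating a new self-approaching path from s to t.

Let V be the vertex set of G, and add the point z = t + (−2,2). It has two properties.

**(Z1)** The point z is not ahead of s→s′, because its height is L + 1.

**(Z2)** For every v ∈ V∖{t}, we have (z − v)·(t − z) > 0. Indeed, t − z = (2,−2), and z − v makes an angle of less than 45° with the positive horizontal direction, by (B) and |t − v| ≥ L.

**General position.** The proof of Lemma 6 and properties (Z1) and (Z2) rest on strict inequalities of the form (a − b)·(c − d) > 0 among the points of V ∪ {z}.

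Move the i-th point by ξ(i, i²). The orientation determinant of any three points becomes a quadratic polynomial in ξ whose leading coefficient is a nonzero Vandermonde determinant. Hence a sufficiently small rational ξ > 0, of polynomial bit length, preserves all the strict inequalities and leaves no three points collinear. Assume that this has been done.

**Guards.** For v ∈ V∖{t}, let ν_v be the vector t − v rotated by 90°. Add two *guards*

v⁺ = v + δν_v and v⁻ = v − δν_v.

Then

(t − v^±)·(v^± − v) = −δ²|ν_v|² < 0. (3)

Write [v] = {v, v⁺, v⁻} and [z] = {z}.

Let v ∈ V∖{t} and w ∈ (V ∪ {z})∖{v,t}. General position gives ν_v·(w − v) ≠ 0. Choose δ > 0, of polynomial bit length, small enough that all the points are distinct and the following holds for every such pair v, w. One guard of v, denoted v^w, satisfies

(v^w − v)·(w′ − v′) > 0 for all v′ ∈ [v] and w′ ∈ [w]. (4)

**The graph G′.** Let W consist of all the guards together with z and t. Obtain G′ from G by adding

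- all edges between points of W;
- the edges vv⁺ and vv⁻, for every v ∈ V∖{t};
- the edge vz, for every v ∈ V∖{s,t}.

**Lemma 7.** *Every pair of vertices of G′ other than {s,t} is joined by an increasing-chord path. Every self-approaching path from s to t in G′ lies in G.*

*Proof.* Two points of W are adjacent, and each vertex is adjacent to its own guards. Three kinds of pairs remain.

1. Let v ∈ V∖{t}, and let w′ be either z or a guard of another vertex. Write w′ ∈ [w]. The path v, v^w, w′ is increasing-chord by (4).

2. Let v, w ∈ V∖{t}, and take the path v, v^w, w^v, w. By (4), both w^v and w are ahead of the first edge. By (4) with v and w exchanged, w is ahead of the middle edge. The reverse path is handled symmetrically.

3. Let v ∈ V∖{s,t}. The path v, z, t is increasing-chord by (Z2).

Now consider a self-approaching path from s to t. By (3), it never goes from a vertex to one of that vertex's guards. So its first edge is s→s′. By (Z1), it never visits z. At every vertex of V∖{t}, the only remaining edges belong to G. Hence the path stays in G until it reaches t. ∎

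If the formula is satisfiable, then (★) and Lemmas 6 and 7 show that G′ is increasing-chord. If it is unsatisfiable, they show that G′ has no self-approaching path from s to t.

Inequalities (3) and (4) are also strict. So a second perturbation of the same kind puts G′ in general position without affecting the argument. This completes the proof of Theorem 3. ∎

## 6. What remains open

Theorem 1 is asymptotically tight for two-edge paths. We do not know whether O(n) edges suffice when longer paths are allowed. The example in Theorem 2 is not in convex position, so it does not settle that special case. The drawings in Theorem 3 have crossings, and we do not determine the complexity of recognition for crossing-free drawings.
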